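\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KP}{\mathsf{KP}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\CK}{\omega_1^{\mathsf{CK}}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ttL}{\mathtt{L}}
\newcommand{\dotin}{\mathrel{\dot\in}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\prm}{\operatorname{par}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}

\title[Functorial collapsing and Girard's theorem]{Short proofs of functorial collapsing and of Girard's boundedness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon recently proved a functorial collapsing theorem for dilator-controlled derivations in $\KP$ and deduced Girard's boundedness theorem from it. We give short, independent proofs of both. Collapsing is done by relabelling a derivation once, from the root upward, and it applies to arbitrary sequents. Girard's theorem and its extension below the least parameter-free $\Sigma^1_1$-reflecting ordinal are read off from a single tree of Herbrand valuations.
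\end{abstract}

\maketitle

\section{Introduction}

Impredicative proofs can be controlled by operators, following Buchholz \cite{Bu92}, or by dilators, following Girard \cite{Gi81,Gi82}. Jeon \cite{Je} has joined the two methods for $\KP$. His paper has one central theorem and one application:
\begin{enumerate}
\item The \emph{functorial collapsing theorem} \cite[\S8]{Je} removes reflection and cuts of rank $\Omega$ from derivations whose heights are dilator terms.
\item \emph{Girard's boundedness theorem} says that recursive dilators dominate the functions on $\CK$ that are $\Sigma_1$ over $L_{\CK}$. It is derived in \cite[\S9]{Je}, with a version for sets and a version for larger admissible ordinals.
\end{enumerate}
We prove all of these statements. We take definitions from \cite{Je}, and none of its lemmas.

The only earlier proof of (1) that we know is Jeon's. It follows the classical pattern \cite{Bu92,CR}: collapse the premises, then adjust the resulting derivations. The adjustments are made by weakening, bounding and persistence lemmas, each proved by its own coinduction. The universal rules also need a refinement of a substitution lemma.

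Our proof never adjusts a derivation. The quantifier bounds that these lemmas would insert can be computed in advance from the heights. So we insert them while moving from the root to the leaves, and allow each formula its own bounds. Each inference then becomes exactly one inference, and all cuts are treated alike. Bounding $\forall$ and $\exists$ by different levels is the familiar asymmetric interpretation (see, e.g., \cite{Ca}), and transforming a derivation from its root goes back to Mints \cite{Mi}. The terms $\eta+\omega^{\Omega+\alpha}$ come from Buchholz's method, and the way we pull back a premise index is Jeon's. Our contribution is an invariant under which these ingredients suffice.

Jeon obtains (2) from (1) together with a completeness theorem, an embedding of $\KP$, predicative cut elimination, soundness, and the well-foundedness of the collapsing terms. We use none of these. Shorter routes than Girard's original one were already known. Buchholz \cite{Bu88} treats the version for inductive definitions by taking the Kleene--Brouwer order of a uniform family of cut-free derivations. Kechris \cite{Ke} uses elementary tree constructions to dominate all $\Sigma^1_1$-bounded functions. The range of validity of the theorem was studied by Ressayre \cite{Re}.

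Our proof of (2) belongs to this family, and we do not claim the tree method as new. Its lower bound is the classical descending-sequence argument, familiar from the undefinability of well-order \cite{LE} and the Kunen--Martin theorem. The economy comes from applying the method directly to a first-order extension of $\KP$. For $\CK$ we then need no proof calculus, no codes for ordinals, and no translation into inductive definitions or the analytical hierarchy. The gain over \cite{Bu88,Ke} is more modest than the gain over \cite{Je}, and we have not made a line-by-line comparison with \cite{Bu88,Ke,Re}.

Sections \ref{sec:system} and \ref{sec:collapse} deal with (1). Section \ref{sec:girard} deals with (2), and needs only the definition of a dilator and \S\ref{sub:adm}.

\section{Preliminaries}

\subsection{Dilators}
A \emph{predilator} is a functor $P$ on linear orders and strictly increasing maps, with a natural transformation $\supp\colon P(X)\to[X]^{<\omega}$ such that $\supp(\sigma)\subseteq\ran f$ implies $\sigma\in\ran P(f)$. It is a \emph{dilator} if it preserves well-orders. For an ordinal $\xi$ we then identify $P(\xi)$ with its order type. It is \emph{recursive} if its restriction to finite orders, supports included, is recursive. It is \emph{normal} if there is a natural $\mu\colon X\to P(X)$ such that $\sigma<\mu(x)$ holds exactly when $\supp(\sigma)<x$. We treat the maps induced by inclusions as inclusions.

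Until the end of Section \ref{sec:collapse}, fix
\[
H=E\circ(F+1+G).
\]
Here $F$ and $G$ are dilators, $F$ is normal, and $E$ is the epsilon dilator or a Veblen dilator $\varphi_\lambda$ with $\lambda>0$ \cite[\S2]{Je}. All that matters about $E$ is that it is normal and carries the usual $0,1,\omega,+,\cdot$ and $\sigma\mapsto\omega^\sigma$. These operations commute with the maps $E(f)$, so they do not enlarge supports.

Let $\Omega\in H(Z)$ be the image of the middle point under $\mu^E$. We identify $z\in Z$ with $\mu^E(\mu^F(z))\in H(Z)$, which respects the order. By the normality of $E$ and $F$,
\begin{equation}\label{eq:normal}
\sigma<z\iff \sigma<\Omega\ \text{ and }\ \supp(\sigma)<z\qquad(\sigma\in H(Z),\ z\in Z).
\end{equation}
In particular, the elements below $z$ are closed under the arithmetic operations.

\subsection{Collapsing terms}
For a linear order $Y$, let $D(Y)$ be the order written $Y+\psi_\Omega H(Y+\Omega)$ in \cite{Je}. It consists of $Y$, followed by inductively generated terms $\psi(\sigma)$ with $\sigma\in H(D(Y))$, ordered by
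\[
\psi(\sigma)<\psi(\tau)\iff\sigma<\tau.
\]
The term $\psi(\sigma)$ is \emph{defined}, that is, belongs to $D(Y)$, when $\tau<\sigma$ for every $\psi(\tau)\in\supp(\sigma)$. This is equivalent to the hereditary condition $\hat{\mathsf K}(\sigma)<\sigma$ of \cite{Je}, since the arguments nested inside a defined $\psi(\tau)$ are smaller than $\tau$. Increasing maps act on terms by renaming the elements of $Y$, and this makes $D$ a predilator. Put
\[
\eta\oplus\beta=\eta+\omega^{\Omega+\beta}.
\]

\begin{lemma}\label{lem:psi}
Suppose that $\psi(\eta)$ is defined, that $\beta,\beta_0,\beta_1\in H(D(Y))$ have supports below $\psi(\eta)$, and that $\beta_0,\beta_1<\beta$.
\begin{enumerate}
\item $\psi(\eta\oplus\beta)$ is defined and exceeds $\psi(\eta)$. This part does not need $\beta_0,\beta_1$.
\item $\psi(\eta\oplus\beta_0)<\psi((\eta\oplus\beta_0)\oplus\beta_1)<\psi(\eta\oplus\beta)$, and these terms are defined.
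\end{enumerate}
\end{lemma}
\begin{proof}
Any $\psi(\tau)$ in the support of $\eta\oplus\beta$ lies in the support of $\eta$ or of $\beta$. Hence $\tau<\eta<\eta\oplus\beta$, which gives (1). For (2), apply (1) to $\eta,\beta_0$ and to $\eta\oplus\beta_0,\beta_1$, and use $\omega^{\Omega+\beta_0}+\omega^{\Omega+\beta_1}<\omega^{\Omega+\beta}$.
\end{proof}

\subsection{Admissible sets}\label{sub:adm}
Our $\KP$ includes Infinity, so admissible ordinals exceed $\omega$. We write $\alpha^+$ for the least admissible ordinal above $\alpha$; thus $0^+=\CK$. For $x\in L$, let $\rank_L(x)$ be the least $\xi$ with $x\in L_{\xi+1}$. Besides $\Sigma$-reflection and the upward persistence of $\Sigma$-formulas, we use two textbook facts.

\begin{proposition}[Truncation lemma {\cite[\S II.8]{Ba}}]\label{prop:trunc}
Let $M\vDash\KP$, and identify its well-founded part $N$ with a transitive set. If $\omega^M\in N$, then $N$ is admissible. Consequently $N\cap\Ord$ is an admissible ordinal, and for $\delta\in N\cap\Ord$ the model $M$ computes $L_\delta$ and its satisfaction relation correctly.
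\end{proposition}

\begin{proposition}[cf.\ {\cite[Theorem II.5.14]{Ba}}]\label{prop:param}
Every element of $L_{\beta^+}$ is the unique solution in $L_{\beta^+}$ of a $\Sigma_1$-formula whose parameters are ordinals $\le\beta$.
\end{proposition}
\begin{proof}
Let $S$ be the set of such elements. Since $L_{\beta^+}$ has parameter-free $\Sigma_1$ Skolem functions, $S\prec_{\Sigma_1}L_{\beta^+}$. By condensation $S$ collapses to some $L_\lambda$, and the collapse fixes all ordinals $\le\beta$. By persistence, the image of $p\in S$ satisfies the definition of $p$ in $L_{\beta^+}$, so it equals $p$. Thus $S=L_\lambda$ with $\lambda>\omega,\beta$.

If $\lambda<\beta^+$, then $L_\lambda$ is a bound in $L_{\beta^+}$ for every instance of $\Delta_0$-Collection over $L_\lambda$. By elementarity $L_\lambda$ contains such a bound, so $\lambda$ is admissible. This contradicts $\beta<\lambda<\beta^+$.
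\end{proof}

\section{The proof system $\RS_H$}\label{sec:system}

We recall the system of \cite[\S5]{Je}, whose terms are Freund's \cite{Fr}. Fix a transitive set $u$ and let $Z$ be a linear order. The \emph{terms over $Z$} are the constants $v\in u$ and the expressions
\[
\ttL_\xi,\qquad\{x\in\ttL_\xi\mid B(x,\vec s\,)\}\qquad(\xi\in H(Z),\ \xi<\Omega).
\]
Here $B$ is $\Delta_0$, and $\vec s$ are terms all of whose indices are below $\xi$. An \emph{index} is a subscript of an occurrence of $\ttL$. The \emph{level} $|s|$ is the largest index of $s$, and constants have level below every index. Let $\prm(s)\subseteq Z$ be the union of the supports of the indices of $s$.

Formulas are built from $s\in t$ and $s\notin t$ with $\land$, $\lor$, and bounded and unbounded quantifiers. Negation is given by De Morgan's laws, and $s=t$ abbreviates $s\subseteq t\land t\subseteq s$. A $\Sigma$-formula has no unbounded $\forall$. The formula $A^z$ is obtained by restricting the unbounded quantifiers of $A$ to $z$.

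Constants have rank $0$, and any other term $t$ has rank $\omega\cdot(1+|t|)$. For $Q\in\{\forall,\exists\}$ we set
\begin{align*}
\rk(s\in t)=\rk(s\notin t)&=\max(\rk s+6,\ \rk t+1),\\
\rk(A\land B)=\rk(A\lor B)&=\max(\rk A,\ \rk B)+1,\\
\rk(Qx\in t\,B(x))&=\max(\rk t,\ \rk B(0)+2),\\
\rk(Qx\,B(x))&=\max(\Omega,\ \rk B(0)+1).
\end{align*}
We need only two immediate consequences, the first of which uses \eqref{eq:normal}.
\begin{itemize}
\item[(R1)] If all indices of a term or $\Delta_0$-formula are below $z\in Z$, then so is its rank.
\item[(R2)] A formula of rank $\le\Omega$ is $\Delta_0$, or is $Qx\,B$ with $B$ a $\Delta_0$-formula.
\end{itemize}

The \emph{disjunctive} sentences $A$ and their \emph{components} $A_s$ are as follows.
\[
\begin{array}{l|l|l}
A&A_s&\text{range of }s\\ \hline
B_0\lor B_1&B_s&s\in\{0,1\}\\
r\in t\ \ (r,t\text{ not both constants})&s\dotin t\land r=s&|s|<|t|\\
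\exists x\in t\,B(x)&s\dotin t\land B(s)&|s|<|t|\\
\exists x\,B(x)&B(s)&\text{all terms}
\end{array}
\]
The sentences $B_0\land B_1$, $r\notin t$, $\forall x\in t\,B$ and $\forall x\,B$ are \emph{conjunctive}, with the dual components. For $t=\{x\in\ttL_\xi\mid C(x)\}$, the formula $s\dotin t$ is $C(s)$. For $t=\ttL_\xi$ it is trivially true and is omitted, as in \cite{CR} and tacitly in \cite{Je}. For a constant $t$ it is also omitted, and we read $|s|<|t|$ as saying that $s$ is a constant belonging to $t$.

A \emph{template} is a linear order whose field is a natural number. A \emph{judgement} $H[X]\vdash^\alpha_\rho\Gamma$ consists of a template $X$, a \emph{height} $\alpha\in H(X)$, a \emph{cut rank} $\rho\in H(X)$, and a finite set $\Gamma$ of sentences over $X$.

\begin{definition}
In each rule of $\RS_H$, the conclusion has template $X$, height $\alpha$ and cut rank $\rho$. The premises have heights below $\alpha$, cut rank $\rho$, and template $X$ unless stated otherwise.
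\begin{itemize}
\item[(Ax)] Infer $\Gamma,A$ if $A$ is a true sentence $v\in w$ or $v\notin w$ with $v,w\in u$.
\item[($\bigvee$)] For disjunctive $A$, infer $\Gamma,A$ from one premise $\Gamma,A_s$. If $s$ is a term, we require $\rk s<\alpha$.
\item[($\bigwedge$)] For conjunctive $A$, infer $\Gamma,A$ from all the premises $\Gamma,A_s$. If $A$ is $B_0\land B_1$, there are two premises. Otherwise there is one premise, with template $X'$, for each pair $(X',s)$ such that $s$ is a term over $X'$ in the range for $A$, $X'=X\cup\prm(s)$, and $X'$ extends $X$ and orders $X'\setminus X$ in reverse numerical order.
\item[(Refl)] For a $\Sigma$-sentence $B$ and $\alpha>\Omega$, infer $\Gamma,\exists z\,B^z$ from $\Gamma,B$.
\item[(Cut)] If $\rk C<\rho$, infer $\Gamma$ from $\Gamma,C$ and $\Gamma,\lnot C$.
\end{itemize}
A \emph{preproof} is a tree of judgements, possibly with infinite branches, that obeys these rules.
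\end{definition}

Since $H\circ D=E\circ(F\circ D+1+G\circ D)$, the same definition gives a system $\RS_{H\circ D}$. Its terms over $Y$ are the terms of $\RS_H$ over $D(Y)$. In what follows, $\supp$ and $\prm$ always refer to $H$.

An increasing map $f\colon X\to Z$ acts on $H(X)$, and hence on terms and formulas. We write $f$ for all these actions. They preserve and reflect comparisons, and $f(A_s)=f(A)_{f(s)}$. If $r$ is a term over $Z$ with $\prm(r)\subseteq\ran f$, then the support condition yields a term $s$ over $X$ with $f(s)=r$ and $f[\prm(s)]=\prm(r)$.

\section{Functorial collapsing}\label{sec:collapse}

Let $A$ be a formula over $D(Y)$ and let $a,b\in D(Y)$. We obtain $A^{a,b}$ from $A$ by restricting each unbounded $\forall$ to $\ttL_a$ and each unbounded $\exists$ to $\ttL_b$. We also allow $b=\infty$, which is larger than everything and leaves $\exists$ unrestricted.

\begin{theorem}[Functorial collapsing]\label{thm:collapse}
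Suppose that $H[X]\vdash^\alpha_{\Omega+1}\Gamma$ has a preproof. Let $Y$ be a template, let $f\colon X\to D(Y)$ be increasing, and let $\eta\in H(D(Y))$ be such that $\psi(\eta)$ is defined and $\ran f<\psi(\eta)$. Then
\[
(H\circ D)[Y]\vdash^{\rho}_{\rho}\{f(A)^{\psi(\eta),\infty}\mid A\in\Gamma\},
\qquad\text{where }\rho=\psi\bigl(\eta+\omega^{\Omega+f(\alpha)}\bigr),
\]
has a preproof.
\end{theorem}

The two conditions on $\eta$ are those of \cite[\S8]{Je}, and $A^{\psi(\eta),\infty}$ is written $A^\eta$ there. That paper also assumes that $\Gamma$ consists of $\forall\Sigma$-formulas, which we do not need.

\begin{proof}
Fix $\rho$ as in the statement. We now let $X,Y,f,\eta,\alpha,\Gamma$ vary, with $Y$ extending the given template. Call a judgement $(H\circ D)[Y]\vdash^h_\rho\Delta$ \emph{good} if it comes with a preproof of some $H[X]\vdash^\alpha_{\Omega+1}\Gamma$, an increasing $f\colon X\to D(Y)$, and an $\eta$ such that:
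\begin{itemize}
\item[(G1)] $\psi(\eta)$ is defined, $\ran f<\psi(\eta)$, and $h=\psi(\eta\oplus f(\alpha))\le\rho$.
\item[(G2)] For each $A\in\Gamma$ there are $a\le\psi(\eta)$ and $b\ge h$ with $f(A)^{a,b}\in\Delta$.
\end{itemize}
The support of any $f(\beta)$ lies in $\ran f$, so Lemma \ref{lem:psi} applies to all such elements. In particular $h$ is defined, and together with \eqref{eq:normal} we get
\begin{equation}\label{eq:small}
f(\xi)<\psi(\eta)<h\qquad\text{for all }\xi<\Omega\text{ in }H(X).
\end{equation}

The judgement in the theorem is good. We show that \emph{every good judgement is the conclusion of an inference with good premises}. Iterating this from the root produces the required preproof.

Fix a good judgement and consider the last inference of its source preproof. Each premise has the form $H[X']\vdash^{\alpha'}_{\Omega+1}\Gamma',C$ with $\Gamma'\subseteq\Gamma$. Raising $\eta$ and lowering $h$ only weakens (G2), so we have the following.
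\begin{itemize}
\item[$(*)$] Let $Y'\supseteq Y$, let $f'\colon X'\to D(Y')$ extend $f$, and let $\eta'\ge\eta$. Suppose that $\psi(\eta')$ is defined, $\ran f'<\psi(\eta')$, and $h':=\psi(\eta'\oplus f'(\alpha'))<h$. Then
\[
(H\circ D)[Y']\vdash^{h'}_\rho\Delta,\ f'(C)^{a,b}
\]
is good for all $a\le\psi(\eta')$ and $b\ge h'$.
\end{itemize}
When $\eta'=\eta$, the condition $h'<h$ follows from $\alpha'<\alpha$ by Lemma \ref{lem:psi}. Unless we say otherwise, we use $(*)$ with $Y'=Y$, $f'=f$ and $\eta'=\eta$. If the inference has a principal formula $A$, let $A^*=f(A)^{a,b}\in\Delta$ be given by (G2).

\smallskip
\emph{Case} (Ax). Here $A^*=A$, so the good judgement is an axiom.

\smallskip
\emph{Case} ($\bigvee$), with component $A_s$. The sentence $A^*$ is disjunctive and has $f(A_s)^{a,b}$ as a component. Indeed, the only new requirement arises when an unbounded $\exists$ has been restricted to $\ttL_b$. It reads $|f(s)|<b$ and holds by \eqref{eq:small}. If $s$ is a term, then $\rk f(s)<h$ by \eqref{eq:small} and (R1). So we apply ($\bigvee$) to the premise given by $(*)$.

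\smallskip
\emph{Case} ($\bigwedge$). If $A$ is $B_0\land B_1$, use $(*)$ twice. Otherwise $A^*$ has the form $q\notin t$ or $\forall x\in t\,B$, where $t$ is the $f$-image of a term or is $\ttL_a$. In both cases every index of $t$ is at most $\psi(\eta)$.

Let $(Y',r)$ index a premise required for $A^*$. Since $|r|<|t|$, all indices of $r$ are below $\psi(\eta)$. Hence $\prm(r)<\psi(\eta)$ in $D(Y')$, by \eqref{eq:normal}. Extend $f$ to an isomorphism
\[
f'\colon X'\to\ran f\cup\prm(r),
\]
where $X'\supseteq X$ is a template with its new elements in reverse numerical order. Then $\ran f'<\psi(\eta)$, and $r=f'(s)$ for a term $s$ with $X'=X\cup\prm(s)$.

The term $s$ is in the range for $A$. This is trivial if $A$ begins with an unbounded $\forall$, and otherwise it holds because $f'$ reflects comparisons. So $(X',s)$ indexes a premise of the source inference, and $f'(A_s)^{a,b}$ is the component of $A^*$ at $r$. Now $(*)$, with $Y'$ and $f'$, supplies the required premise.

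\smallskip
\emph{Case} (Refl), with $A=\exists z\,B^z$ and premise height $\alpha'$. Put $h'=\psi(\eta\oplus f(\alpha'))$. Then $h'<h\le b$, so $A^*$ has a component at the term $\ttL_{h'}$. This component is $f(B)^{\ttL_{h'}}$, which equals $f(B)^{a,h'}$ because $B$ is a $\Sigma$-sentence. By (R1), $\rk\ttL_{h'}<h$. So we apply ($\bigvee$) to the premise given by $(*)$.

\smallskip
\emph{Case} (Cut). Let the premises $\Gamma,C$ and $\Gamma,\lnot C$ have heights $\alpha_0$ and $\alpha_1$. By (R2) and symmetry, we may assume that $C$ is a $\Sigma$-sentence. Put
\[
\eta_1=\eta\oplus f(\alpha_0),\qquad h_0=\psi(\eta_1),\qquad h_1=\psi(\eta_1\oplus f(\alpha_1)),\qquad C^*=f(C)^{\ttL_{h_0}}.
\]
Lemma \ref{lem:psi} gives $\psi(\eta)<h_0<h_1<h$. Since $C$ has no unbounded $\forall$,
\[
C^*=f(C)^{\psi(\eta),h_0}\qquad\text{and}\qquad\lnot C^*=f(\lnot C)^{h_0,\infty}.
\]
By $(*)$ with $\eta'=\eta$, the sequent $\Delta,C^*$ is good at height $h_0$. By $(*)$ with $\eta'=\eta_1$, the sequent $\Delta,\lnot C^*$ is good at height $h_1$. Finally, $C^*$ is $\Delta_0$ and its indices are at most $h_0$. Thus $\rk C^*<h\le\rho$ by (R1), and (Cut) applies.
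\end{proof}

The construction uses no well-foundedness assumption. If $D$ is a dilator, the result is moreover a $\beta$-proof in the sense of \cite{Je}. Indeed, along an infinite branch the heights descend in $H(D(\bigcup_nY_n))$, so the union of the templates $Y_n$ is ill-founded.

\section{Girard's boundedness theorem}\label{sec:girard}

In this section we work in ordinary set theory, and the letters $F$ and $f$ are free again. The following lemma produces all the dilators we need.

\begin{lemma}\label{lem:tree}
Let $T\supseteq\KP$ be a recursive theory, possibly with additional symbols, that has two constants $c,d$ and proves them to be ordinals. Suppose that in every model of $T$, if $c$ lies in the well-founded part then so does $d$. Then there is a recursive dilator $P$ such that $d^M<P(c^M)$ for every transitive model $M$ of $T$ with $c^M>0$.
\end{lemma}

\begin{proof}
Skolemize $T$ and add the equality axioms, so that all axioms are universal. Add constants $d_0,d_1,\dots$ and the axioms $d_0\in d$ and $d_{j+1}\in d_j$. List the closed terms and atomic sentences recursively and without repetition as $e_0,e_1,\dots$, in such a way that $d_j$ does not occur in $e_i$ for $i<j$.

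A \emph{valuation} in a linear order $X$ assigns truth values in $2$ to atomic sentences and elements of $X$ to terms. Consider the following requirements on a valuation:
\begin{itemize}
\item[(i)] for each closed instance of an axiom, that it is true;
\item[(ii)] for all closed terms $s,t$, that if $s\in t$ and $t\in c$ are true, then the value of $s$ is below the value of $t$.
\end{itemize}
Each requirement mentions finitely many $e_i$. Fix a recursive list of the requirements. A \emph{node of length $n$} is a valuation of $e_0,\dots,e_{n-1}$ that meets those of the first $n$ requirements which mention only these expressions. The nodes form a subtree of $(2+X)^{<\omega}$. Let $P(X)$ be this tree with the Kleene--Brouwer order.

Increasing maps act on the entries from $X$, and the support of a node is the set of these entries. The requirements depend only on the relative order of the entries, so $P$ is a recursive predilator.

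Suppose that $X$ is well-ordered but $P(X)$ is not. Then the tree has an infinite branch, which is a total valuation meeting every requirement. By (i), the closed terms modulo equality form a model of $T$ in which $d\ni d_0\ni d_1\ni\cdots$. In this model there is no infinite chain $c\ni t_0\ni t_1\ni\cdots$, for all $t_i$ would belong to $c$, and their values would descend in $X$ by (ii). So $c$ is in the well-founded part and $d$ is not, contrary to the hypothesis. Hence $P$ is a dilator.

Now let $M$ be a transitive model with $c^M>0$, and fix Skolem functions for it. Given $d^M>\delta_0>\dots>\delta_{n-1}$, interpret $d_j$ as $\delta_j$ for $j<n$. This interprets $e_0,\dots,e_{n-1}$. Assign to each sentence among them its truth value. Assign to each term its value if that lies in $c^M$, and $0$ otherwise. The result is a node of length $n$ in $P(c^M)$.

A proper extension of the sequence $\vec\delta$ gives a proper extension of the node, and thus a smaller element of $P(c^M)$. The root of the tree of descending sequences below $d^M$ has rank $d^M$. Therefore the empty node has position at least $d^M$ in $P(c^M)$.
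\end{proof}

\begin{theorem}[Girard \cite{Gi82}]\label{thm:girard}
For every total $f\colon\CK\to\CK$ that is $\Sigma_1$-definable over $L_{\CK}$, some recursive dilator $F$ satisfies $f(\xi)<F(\xi)$ for all $\xi<\CK$.
\end{theorem}

To see this, extend $f$ by $0$ outside the ordinals and apply the next theorem, noting that $\rank_L(\xi)=\xi$.

\begin{theorem}\label{thm:sets}
For every total $f\colon L_{\CK}\to L_{\CK}$ that is $\Sigma_1$-definable over $L_{\CK}$, with parameters allowed, some recursive dilator $F$ satisfies $f(x)\in L_{F(\rank_L(x))}$ for all $x\in L_{\CK}$.
\end{theorem}

\begin{proof}
Put $\kappa=\CK$. By Proposition \ref{prop:param} with $\beta=0$, the function $f$ is defined over $L_\kappa$ by a parameter-free $\Sigma$-formula $\phi(x,y)$. Let $T$ be $\KP$ together with these axioms:
\begin{itemize}
\item[(T1)] $c$ is an infinite ordinal, and no ordinal $\le c$ is admissible.
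\item[(T2)] $d$ is the least ordinal $\delta>c$ such that $\forall x\in L_{c+1}\,\exists y\in L_\delta\ \phi^{L_\delta}(x,y)$.
\end{itemize}
For $\omega\le\gamma<\kappa$, $\Sigma$-reflection in $L_\kappa$ shows that the least such $\delta$ for $c=\gamma$ exists and is below $\kappa$. Call it $\delta(\gamma)$. Then $(L_\kappa,\gamma,\delta(\gamma))\vDash T$, and persistence gives $f[L_{\gamma+1}]\subseteq L_{\delta(\gamma)}$.

Let $M\vDash T$, and suppose that $c$ lies in the well-founded part $N$ of $M$. Then Proposition \ref{prop:trunc} applies. It shows that (T1) is really true of $c$, so $c<\kappa$. It also shows that $N\cap\Ord$ is admissible, so $\kappa\subseteq N$. Hence $\delta(c)\in N$, and $M$ sees that $\delta(c)$ has the property in (T2). Thus $d\le\delta(c)$, and $d\in N$.

Lemma \ref{lem:tree} now gives a recursive dilator $P$ with $\delta(\gamma)<P(\gamma)$ for $\omega\le\gamma<\kappa$. Put $F(X)=P(\omega+X)$. If $\rank_L(x)=\xi$, then $x\in L_{\omega+\xi+1}$, and so $f(x)\in L_{\delta(\omega+\xi)}\subseteq L_{F(\xi)}$.
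\end{proof}

For larger admissible ordinals we add axioms that identify the parameters. Let $s_0$ be the least parameter-free $\Sigma^1_1$-reflecting ordinal. Thus for $0<\nu<s_0$ there is a first-order sentence $\theta$, with additional relation symbols, such that $\nu$ is the least positive ordinal for which $(L_\nu,\in)$ expands to a model of $\theta$. There are countably many sentences, so $s_0$ is countable.

Like \cite{Je}, we use the following form of a theorem of Richter and Aczel \cite[Theorem 6.2]{RA}. For each such $\theta$ there is a $\Sigma_1$-formula $\theta^-(v)$ such that, whenever $A$ is nonempty, countable and transitive and $N\ni A$ is admissible,
\begin{equation}\label{eq:RA}
N\vDash\theta^-(A)\iff(A,\in)\text{ has no expansion satisfying }\theta.
\end{equation}

The next theorem is stated in \cite[\S9]{Je} for the single parameter $\alpha$.\footnote{If $\omega$ is counted as admissible and $\alpha$ is finite, then the constant dilator $\omega$ works.}

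\begin{theorem}
Let $\alpha<s_0$. For every total $f\colon L_{\alpha^+}\to L_{\alpha^+}$ that is $\Sigma_1$-definable over $L_{\alpha^+}$, with parameters allowed, some recursive dilator $F$ satisfies $f(x)\in L_{F(\rank_L(x))}$ for all $x\in L_{\alpha^+}\setminus L_\alpha$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:sets} we may assume that $\alpha\ge\CK$. Let $\beta$ be the supremum of the admissible ordinals $\le\alpha$, and put $\kappa=\beta^+=\alpha^+$. By Proposition \ref{prop:param}, $f$ is defined over $L_\kappa$ by a $\Sigma$-formula $\phi(x,y,\nu_1,\dots,\nu_k)$ with $0<\nu_i\le\nu_k=\beta$. Choose a sentence $\theta_i$ for each $\nu_i$ as above, using disjoint lists $\vec R_i$ of new relation symbols.

Take constants $n_1,\dots,n_k$ and write $b$ for $n_k$. Let $T$ consist of $\KP$ in the language $\{\in\}$, the axiom (T2) for $\phi(x,y,\vec n)$, and the following axioms:
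\begin{itemize}
\item[(T1$'$)] $c$ and the $n_i$ are ordinals, $0<n_i\le b$, $\omega\le b\le c$, and no ordinal in $(b,c]$ is admissible.
\item[(T3)] For each $i$, $(L_{n_i},\in,\vec R_i)\vDash\theta_i$, and $L_b\vDash\theta_i^-(L_\mu)$ whenever $0<\mu<n_i$.
\end{itemize}

For $\beta\le\gamma<\kappa$, define $\delta(\gamma)<\kappa$ as before, now with the parameters $\vec\nu$. Then $L_\kappa$ expands to a model of $T$ with $n_i=\nu_i$, $c=\gamma$ and $d=\delta(\gamma)$. To check the last clause of (T3), let $0<\mu<\nu_i$ and choose an admissible $\lambda$ with $\mu<\lambda\le\beta$. By \eqref{eq:RA}, $\theta_i^-(L_\mu)$ holds in $L_\lambda$, and so it holds in $L_\beta$.

Now let $M\vDash T$ have $c$ in its well-founded part $N$, which is admissible by Proposition \ref{prop:trunc}. The $n_i$ are then true ordinals, and the first clause of (T3) gives $n_i\ge\nu_i$. If $n_i>\nu_i$, then $\theta_i^-(L_{\nu_i})$ holds in $L_b$ and hence in $N$, which contradicts \eqref{eq:RA}. So $n_i=\nu_i$ for all $i$, and $b=\beta$. By (T1$'$) we get $\beta\le c<\kappa$. Since $N\cap\Ord$ is an admissible ordinal above $\beta$, we have $\kappa\subseteq N$. As before, $d\le\delta(c)$ and $d\in N$.

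Take $P$ from Lemma \ref{lem:tree}. If $x\in L_\kappa\setminus L_\alpha$ and $\xi=\rank_L(x)$, then $\beta\le\xi<\kappa$. Hence $f(x)\in L_{\delta(\xi)}\subseteq L_{P(\xi)}$, and $F=P$ works.
\end{proof}

\end{document}
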